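\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The von Neumann algebra of a singular trace]{On the von Neumann algebra and the $L_p$-spaces of a singular trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive trace on every ideal of $B(H)$, in particular every Dixmier trace, is the Haagerup trace of a canonical von Neumann algebra. The $L_p$-spaces of the trace are the Haagerup $L_p$-spaces of this algebra. We compute its flow of weights. The algebra is of type III for traces on $\mathcal L_{1,\infty}$, and it has summands of types III and II$_\infty$ for Dixmier traces on $\mathcal M_{1,\infty}$. On the latter ideal each Dixmier trace has a central density, bounded by the optimal constant $e$, with respect to some Connes-Dixmier trace. We also obtain a Radon-Nikodym theorem and a permanence theorem for measurability.
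\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The traces constructed by J.~Dixmier~\cite{D} serve as the integral in the noncommutative geometry of A.~Connes~\cite{C}. They are not normal, and they depend on a generalized limit. The first feature puts them outside the usual theory of noncommutative integration; see \cite{LS,LPS} for the resulting difficulties. The second has led to comparisons between classes of traces. F.~Sukochev, A.~Usachev and D.~Zanin~\cite{SUZ} showed that not every Dixmier trace on $\mathcal M_{1,\infty}$ is a Connes-Dixmier trace (see also~\cite{P2}). They also found a Marcinkiewicz ideal on which the two classes have different measurable operators.

Two questions lie behind these works. What integration theory does a singular trace define, and where does the generalized limit enter it? We show that the theory is U.~Haagerup's integration on a von Neumann algebra generated by a representation of $B(H)$. The generalized limit appears as a measure for the flow of weights of this algebra. The construction applies to every positive trace on every ideal.

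\subsection{Ideals and traces}
Let $H$ be a separable infinite-dimensional Hilbert space. An ideal means a proper two-sided ideal $\I$ of $B(H)$; no topology on it is assumed. A positive trace is a unitarily invariant linear functional $\varphi$ on $\I$ which is non-negative on the positive cone $\I_+$.

For a compact operator $A$, let $\mu(A)$ be its singular value function and let $n_A(t)$ be the number of its singular values greater than $t$. For $A\ge0$ the number $\varphi(A)$ depends only on $\mu(A)$, and does so monotonically \cite{LSZ}. Hence $\I$ and $\varphi$ make sense on any separable Hilbert space, and $\varphi$ is additive on finite direct sums. In particular, for $A\in\I$, $l\in\mathbb N$ and $c>0$,
\begin{equation}\label{dom}
n_B(t)\le l\,n_A(t/c)\ \text{ for all }t>0\quad\Longrightarrow\quad B\in\I,\quad\varphi(|B|)\le lc\,\varphi(|A|).
\end{equation}
For $0<p<\infty$ we use the ideals $\I^{1/p}=\{A:|A|^p\in\I\}$, and we put $\I^0=B(H)$.

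\subsection{Dixmier and Connes-Dixmier traces}
The ideal $\mathcal L_{1,\infty}$ is generated by ${\rm diag}(1,\frac12,\frac13,\dots)$. A trace is normalized if it equals $1$ on this operator. The larger ideal $\mathcal M_{1,\infty}$ consists of all $A$ for which
$$a(t,A)=\frac1{\log(1+t)}\int_0^t\mu(s,A)\,ds$$
is bounded. A Dixmier trace on it is given by $\Tr_\omega(A)=\omega(\{a(n+1,A)\}_{n\ge0})$, $A\ge0$, where $\omega$ is a dilation invariant generalized limit on $l_\infty$. The Connes-Dixmier traces are the Dixmier traces of the form
$$A\mapsto\gamma(Ma(\cdot,A)),\quad A\ge0,\qquad\text{where}\quad(Mx)(t)=\frac1{\log t}\int_1^tx(s)\frac{ds}s$$
and $\gamma$ is any generalized limit on $L_\infty(0,\infty)$. The two classes are denoted by $\mathcal D$ and $\mathcal C$. By \cite{LSS} (see also \cite[Section 2]{SUZ}),
\begin{equation}\label{limsup}
\sup_{\varphi\in\mathcal D}\varphi(A)=\limsup_{t\to\infty}a(t,A),\qquad 0\le A\in\mathcal M_{1,\infty}.
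\end{equation}
An operator is measurable for a class of traces if all traces of the class agree on it.

\subsection{Haagerup spaces}
Let $\R$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$ and a continuous one-parameter automorphism group $\theta$ such that $\tau\circ\theta_s=e^{-s}\tau$. Let $\N$ be the fixed point algebra of $\theta$. By Takesaki's structure theory \cite[Chapter XII]{T}, $(\R,\tau,\theta)$ is the \emph{core} of $\N$: it is the crossed product of $\N$ by a modular group, with its canonical trace and dual action.

The $\tau$-measurable operators form a $*$-algebra $S(\R,\tau)$, which is complete in the topology of convergence in measure. The Haagerup spaces are
$$L_p(\N)=\{h\in S(\R,\tau):\theta_s(h)=e^{-s/p}h\text{ for all }s\},\qquad0<p\le\infty.$$
We write $\Z(\cdot)$ for the centre. The following facts are standard; see \cite{H,Te,T}, and \cite[Section 2]{JX} for (H4).

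\begin{enumerate}
\item[(H1)] The formula $\tr(h)=\tau(\chi_{(1,\infty)}(h))$, $h\ge0$, defines a linear functional on $L_1(\N)$, the Haagerup trace. For $1\le p<\infty$, $L_p(\N)$ is a Banach space with norm $\tr(|h|^p)^{1/p}$. Its dual is $L_q(\N)$, $1/p+1/q=1$, under the pairing $\tr(hk)=\tr(kh)$. The left and right actions of $\N$ on $L_2(\N)$ are commutants of each other.
\item[(H2)] A positive normal functional $\phi$ on $\N$ equals $\tr(h\,\cdot)$, where $h\in L_1(\N)$ is the density with respect to $\tau$ of the dual weight $b\mapsto\phi(\int_{\mathbb R}\theta_s(b)\,ds)$ on $\R_+$.
\item[(H3)] The restriction of $\theta$ to $\Z(\R)$ is the flow of weights of $\N$. Its fixed point algebra is $\Z(\N)$. If $\N$ is semifinite, the flow is translation on $\Z(\N)\bar\otimes L_\infty(\mathbb R)$. A type III factor is of type III$_0$ exactly when no $\theta_s$, $s\ne0$, is trivial on $\Z(\R)$.
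\item[(H4)] Let $0\le h\in L_1(\N)$ have support $Q$. The modular group of $\phi=\tr(h\,\cdot)$ on $Q\N Q$ is ${\rm Ad}\,h^{it}$. Suppose that it preserves a von Neumann subalgebra $\mathcal P\subset Q\N Q$ with unit $Q$. Then the algebra generated by $\mathcal P$ and the $h^{it}$, with the restrictions of $\tau$ and $\theta$, is the core of $\mathcal P$, and $h$ is the density of $\phi|_{\mathcal P}$.
\end{enumerate}

\subsection{The results and earlier work}
The first main result (Theorem~\ref{main} below) attaches to a positive trace $\varphi$ a von Neumann algebra $\N_\varphi$ and maps $j_p:\I^{1/p}\to L_p(\N_\varphi)$. These maps preserve sums, products and powers, have dense range for $1\le p<\infty$, and satisfy
$$\varphi(A)=\tr(j_1(A)).$$
Thus every functional $\varphi(A\,\cdot)$ on $B(H)$ extends to a normal functional on $\N_\varphi$. Duality and a Radon-Nikodym theorem follow (Corollary~\ref{integration}).

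The second main result (Theorem~\ref{centre}) computes the flow of weights of $\N_\varphi$. It gives the types occurring on $\mathcal L_{1,\infty}$ (Theorem~\ref{weak}). Section~\ref{sD} returns to the setting of \cite{SUZ}. The operator used there to separate $\mathcal C$ from $\mathcal D$ turns out to lie in a type II$_\infty$ summand, and the two classes differ only by bounded central densities. Section~\ref{sM} deals with measurability.

Three earlier ideas are close to this work.
\begin{enumerate}
\item A.~Pietsch~\cite{P1} described traces by shift invariant functionals on sequences; see \cite{SSUZ} for the case of $\mathcal L_{1,\infty}$. Lemma~\ref{shift} is a variant of his correspondence, with eigenvalues grouped by size instead of by index.
\item T.~Fack and H.~Kosaki~\cite{FK} observed that $h\in L_1(\N)$ has generalized singular values $\|h\|_1/t$. So a Haagerup trace can be read as a Dixmier trace on the core. Theorem~\ref{main} goes in the opposite direction.
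\item Y.~Raynaud~\cite{R} proved that ultrapowers of noncommutative $L_p$-spaces are Haagerup spaces. Non-semifinite algebras arise in this way already from $B(H)$; see also \cite{AH}.
\end{enumerate}
We know of no earlier identification of the $L_p$-completions of a singular trace or of the von Neumann algebra that they determine.

\section{Every positive trace is a Haagerup trace}\label{sH}

Fix a non-zero positive trace $\varphi$ on an ideal $\I$. We shall replace an operator $A$ by the family $e^uA$, $u\in\mathbb R$, and average over $u$ by a functional $\Theta$ determined by $\varphi$. For $\varphi=\Tr$ the construction gives $\Theta(g)=\int g(u)e^{-u}du$ and $\N_\varphi=B(H)$.

Call a sequence $m=\{m_k\}_{k\in\mathbb Z}$ of non-negative integers \emph{admissible} if
$$D_m:=\bigoplus_ke^{-k}1_{m_k}\in\I,$$
where $1_n$ is the identity matrix of size $n$. In particular, $m_k=0$ for all sufficiently negative $k$. Sums, shifts and minorants of admissible sequences are admissible. Let $\mathcal E$ be the space of complex sequences $c$ such that $|c_k|\le e^{-k}m_k$ for some admissible $m$.

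\begin{lemma}\label{shift}
There is a positive shift invariant linear functional $\vartheta$ on $\mathcal E$ such that
$$\varphi\Big(\bigoplus_kB_k\Big)=\vartheta(\{\Tr B_k\})$$
whenever the sizes of the matrices $B_k$ form an admissible sequence and $\sup_ke^k\|B_k\|<\infty$.
\end{lemma}

\begin{proof}
Finitely many numbers in $[-\beta,\beta]$ with zero sum can be ordered so that all partial sums lie in $[-\beta,\beta]$. Hence a self-adjoint matrix $B$ with zero trace has the form
\begin{equation}\label{cob}
B=Y-UYU^*,\qquad\|Y\|\le\|B\|.
\end{equation}
Here $Y$ is the diagonal matrix of these partial sums and $U$ is a cyclic shift of an eigenbasis.

Apply \eqref{cob} to the real and imaginary parts of the blocks. It shows that $\varphi(\bigoplus B_k)=0$ if all $\Tr B_k$ vanish. Using the blocks $B_k\oplus(-B_k')$, we conclude that $\varphi(\bigoplus B_k)$ depends only on $\{\Tr B_k\}$. Every element of $\mathcal E$ is obtained from scalar blocks, so $\vartheta$ is well defined, linear and positive. It is shift invariant because renumbering the blocks does not change the operator.
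\end{proof}

The next lemma allows us to dispense with any assumption on the ideal.

\begin{lemma}\label{eight}
Let $A\in\I_+$. If $m$ is admissible and $m_k\le n_A(e^{-k})$ for all $k$, then $\varphi(D_m)\le8\varphi(A)$.
\end{lemma}

\begin{proof}
Put $S_k=\sum_{i\le k}m_i$, so that $n_{D_m}(t)=S_k$ for $e^{-k-1}\le t<e^{-k}$. Let $\Lambda=\{i:S_i\le2S_{i-2}\}$. Write $m=m'+m''$, where $m'=m\chi_\Lambda$, and let $S'$, $S''$ be the corresponding partial sums.

If $S_k'>0$ and $i$ is the largest element of $\Lambda$ not exceeding $k$, then $S_k'\le S_i\le2S_{k-2}$. By \eqref{dom},
$$\varphi(D_{m'})\le2e^{-2}\varphi(D_m)\le\tfrac12\varphi(D_m).$$
For $i\notin\Lambda$ we have $S_i<2(m_i+m_{i-1})\le4n_A(e^{-i})$. Therefore $S_k''\le4n_A(e^{-k})$ for all $k$, and $\varphi(D_{m''})\le4\varphi(A)$. It remains to add the two estimates.
\end{proof}

Let $\G$ be the space of measurable functions $g$ on $\mathbb R$ such that, for some admissible $m$, we have $|g|\le m_k$ on $[k,k+1)$ for all $k$. Define a positive linear functional on $\G$ by
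$$\Theta(g)=\vartheta\Big(\Big\{\int_k^{k+1}g(u)e^{-u}du\Big\}_k\Big).$$

\begin{lemma}\label{Theta}
Let $g\in\G$ and $A\in\I_+$.
\begin{enumerate}
\item[(a)] $\Theta(g(\cdot-s))=e^{-s}\Theta(g)$ for all $s\in\mathbb R$.
\item[(b)] If $0\le g(u)\le n_A(e^{-u})$ for all $u$, then $\Theta(g)\le22\varphi(A)$.
\item[(c)] If $f\in C_c(0,\infty)$, then $u\mapsto\rank f(e^uA)$ belongs to $\G$ and
$$\Theta\big(u\mapsto\Tr f(e^uA)\big)=\varphi(A)\int_0^\infty f(t)\frac{dt}{t^2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sequence $b_k=\int_{k-s}^kg(u)e^{-u}du$ belongs to $\mathcal E$, and
$$e^s\int_k^{k+1}g(u-s)e^{-u}du=\int_k^{k+1}g(u)e^{-u}du+b_k-b_{k+1}.$$
The assertion follows from the shift invariance of $\vartheta$.

(b) The admissible bound for $g$ can be chosen with $m_k\le n_A(e^{-k-1})=n_{eA}(e^{-k})$. Then $\Theta(g)\le\varphi(D_m)\le8e\,\varphi(A)$ by Lemma~\ref{eight}.

(c) Let $A_j$ be the part of $A$ with eigenvalues in $(e^{-j-1},e^{-j}]$. The ranks of the $A_j$ form an admissible sequence. There is $L$ such that $f(e^uA_j)=0$ for $u\in[k,k+1)$ unless $|k-j|\le L$. This proves the first assertion.

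Put $c^{(l)}_j=\int_{j+l}^{j+l+1}\Tr f(e^uA_j)e^{-u}du$. Each $c^{(l)}$ lies in $\mathcal E$, and the quantity to be computed is
$$\sum_{|l|\le L}\vartheta(\{c^{(l)}_{k-l}\}_k)=\vartheta\Big(\sum_{|l|\le L}c^{(l)}\Big)=\vartheta\Big(\Big\{\int_{\mathbb R}\Tr f(e^uA_j)e^{-u}du\Big\}_j\Big).$$
The last integral equals $\Tr(A_j)\int_0^\infty f(t)t^{-2}dt$, and $\vartheta(\{\Tr A_j\})=\varphi(A)$.
\end{proof}

We now construct a core. Let $\fB$ be the $C^*$-algebra of bounded, uniformly norm continuous functions $x:\mathbb R\to B(H)$. Let $\fA$ be the $*$-ideal of those $x$ for which $\rank x(\cdot)\in\G$. For $x\in\fA$ put $\tau_0(x)=\Theta(\Tr x(\cdot))$. This functional is positive, satisfies $\tau_0(xy)=\tau_0(yx)$ for $y\in\fB$, and
\begin{equation}\label{rank}
\tau_0(|x|)\le\|x\|\,\Theta(\rank x).
\end{equation}

The ideal $\fA$ is spanned by its positive elements and contains their square roots. Hence its quotient by the null space of the form $\tau_0(y^*x)$ is a Hilbert algebra. Let $\R$ be the left von Neumann algebra of this Hilbert algebra and $\tau$ its natural trace \cite[Part I, Chapters 5 and 6]{DvN}. Left multiplications by elements of $\fB$ are bounded and commute with right multiplications. So they define a unital $*$-homomorphism $\rho:\fB\to\R$, and $\tau\circ\rho=\tau_0$ on $\fA$. The space $\rho(\fA)$ is dense in $L_2(\R,\tau)$, and therefore $\rho(\fA_+)$ is dense in $L_1(\R,\tau)_+$.

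Put $(\theta_sx)(u)=x(u-s)$. By Lemma~\ref{Theta}(a), the maps $e^{s/2}\theta_s$ form a unitary group on $L_2(\R,\tau)$. This group is strongly continuous, because
$$\tau_0(|\theta_sx-x|^2)\le\|\theta_sx-x\|^2(1+e^{-s})\Theta(\rank x),\qquad x\in\fA.$$
It implements a continuous group of automorphisms of $\R$, again denoted by $\theta$, with $\theta_s\circ\rho=\rho\circ\theta_s$ and $\tau\circ\theta_s=e^{-s}\tau$. Thus $(\R,\tau,\theta)$ is the core of its fixed point algebra, which we denote by $\N_\varphi$.

The families $e^{u/p}A$ are unbounded, so $\rho$ has to be extended. Given a function $y:\mathbb R\to B(H)$, call $x\in\fB$ an \emph{$\varepsilon$-approximant} of $y$ if there is $A\in\I_+$ with $\varphi(A)\le\varepsilon$ and
$$\rank(y(u)-x(u))\le n_A(e^{-u}),\qquad u\in\mathbb R.$$
Let $\widetilde\fB$ be the set of functions which have $\varepsilon$-approximants for every $\varepsilon>0$.

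\begin{lemma}\label{ext}
The set $\widetilde\fB$ is a translation invariant $*$-algebra. If $x_\varepsilon$ are $\varepsilon$-approximants of $y$, then $\rho(x_\varepsilon)$ converges in measure as $\varepsilon\to0$. The limit $\rho(y)$ defines a $*$-homomorphism $\widetilde\fB\to S(\R,\tau)$ which commutes with $\theta$.
\end{lemma}

\begin{proof}
We first show that, for $x\in\fB$ and $A\in\I_+$,
\begin{equation}\label{supp}
\rank x(u)\le n_A(e^{-u})\text{ for all }u\quad\Longrightarrow\quad\tau(\supp|\rho(x)|)\le22\varphi(A).
\end{equation}
Let $z=f(|x|)$, where $f$ is continuous, $0\le f\le1$ and $f(0)=0$. For every contraction $v\in\fA$, Lemma~\ref{Theta}(b) gives $\tau(\rho(v^*zv))\le22\varphi(A)$. Let $v$ run over an approximate unit of $\fA$. Then $\rho(v)\to1$ strongly, and lower semicontinuity gives $\tau(f(|\rho(x)|))\le22\varphi(A)$. Letting $f$ increase to $\chi_{(0,\infty)}$ proves \eqref{supp}.

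Note that $n_A+n_B=n_{A\oplus B}$. By \eqref{supp}, the images of an $\varepsilon$-approximant and an $\varepsilon'$-approximant of $y$ differ by an operator whose support has trace at most $22(\varepsilon+\varepsilon')$. So the limit exists and is independent of all choices.

Let $x$, $x'$ be $\varepsilon$-approximants of $y$, $y'$. Then $x+x'$ and $xx'$ are $2\varepsilon$-approximants of $y+y'$ and $yy'$. Also $x^*$ is an $\varepsilon$-approximant of $y^*$, and $\theta_sx$ is an $e^{-s}\varepsilon$-approximant of $\theta_sy$. All these operations are continuous in measure, which completes the proof.
\end{proof}

For $A\in\I^{1/p}$, $0<p\le\infty$, we define
$$j_p(A)=\rho\big(u\mapsto e^{u/p}A\big),\qquad\pi=j_\infty.$$
To see that this makes sense for $p<\infty$, let $A=V|A|$ be the polar decomposition. The function $V\min\{e^{u/p}|A|,N\}$ belongs to $\fB$. It differs from $e^{u/p}A$ by an operator of rank $n_{N^{-p}|A|^p}(e^{-u})$, so it is an $N^{-p}\varphi(|A|^p)$-approximant. By Lemma~\ref{ext}, $j_p(A)\in L_p(\N_\varphi)$.

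We need a convenient dense subset of $\fA$. For $r\in\mathbb N$ put $\lambda_i(u)=\max\{0,1-|ru-i|\}$, $i\in\mathbb Z$. Functions of the form
\begin{equation}\label{poly}
x=\sum_i\lambda_ix_i,\qquad x_i=y(i/r),\quad y\in\fA,
\end{equation}
will be called \emph{polygonal}. As $r\to\infty$ they converge uniformly to $y$, and their ranks are bounded by a fixed element of $\G$. By \eqref{rank}, $\rho(x)\to\rho(y)$ in $L_1(\R,\tau)$.

\begin{lemma}\label{density}
Let $x\ge0$ be polygonal. Then $A=\int_{\mathbb R}e^{-v}x(v)\,dv$ belongs to $\I_+$, and
$$\tr(j_1(A)y)=\tau(\rho(x)y),\qquad y\in\N_\varphi.$$
\end{lemma}

\begin{proof}
The integral converges in norm, since $x(v)=0$ for all sufficiently negative $v$. Choose an admissible $m$ such that $\rank x_i\le m_k$ for $k\le i/r<k+1$, and put $B=e^2D_{rm}$. The ranges of all $x(v)$, $v\le u$, lie in one subspace of dimension at most
$$r\sum_{k\le u+1}m_k\le n_B(e^{-u}).$$
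The part of the integral over $(u,\infty)$ has norm at most $\|x\|e^{-u}$. Hence $n_A(\|x\|e^{-u})\le n_B(e^{-u})$, and $A\in\I$ by \eqref{dom}.

Let $x_R=\int_{-\infty}^Re^s\theta_s(x)\,ds\in\fB$. The operator
$$e^uA-x_R(u)=\int_{-\infty}^{u-R}e^{u-v}x(v)\,dv$$
has rank at most $n_{e^{-R}B}(e^{-u})$. So $\rho(x_R)$ increases to $j_1(A)$ in measure as $R\to\infty$. For $b\in\R_+$ we have
$$\tau(b^{1/2}\rho(x_R)b^{1/2})=\int_{-\infty}^Re^s\tau(\theta_s(\rho(x))b)\,ds=\int_{-R}^\infty\tau(\rho(x)\theta_s(b))\,ds.$$
By the monotone convergence theorem \cite[Theorem 3.5]{FK},
$$\tau(b^{1/2}j_1(A)b^{1/2})=\int_{\mathbb R}\tau(\rho(x)\theta_s(b))\,ds.$$
The right-hand side is the dual weight of the restriction of $\tau(\rho(x)\,\cdot)$ to $\N_\varphi$. Now apply (H2).
\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a non-zero positive trace on an ideal $\I$. There are a von Neumann algebra $\N_\varphi$, a unital $*$-homomorphism $\pi=j_\infty:B(H)\to\N_\varphi$ and linear $*$-preserving maps $j_p:\I^{1/p}\to L_p(\N_\varphi)$, $0<p<\infty$, with the following properties.
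\begin{enumerate}
\item[(i)] $j_p(A)j_q(B)=j_r(AB)$ whenever $0<p,q\le\infty$ and $1/r=1/p+1/q$. Also $|j_p(A)|^p=j_1(|A|^p)$ for $p<\infty$.
\item[(ii)] $\tr(j_1(A))=\varphi(A)$ for every $A\in\I$.
\item[(iii)] The algebra $\pi(B(H))$ is $\sigma$-weakly dense in $\N_\varphi$. The range of $j_p$ is norm dense in $L_p(\N_\varphi)$ for $1\le p<\infty$, and $j_1(\I_+)$ is dense in $L_1(\N_\varphi)_+$.
\end{enumerate}
These properties determine the pair $(\N_\varphi,\pi)$ up to isomorphism.
\end{theorem}

\begin{proof}
The maps constructed above are linear, $*$-preserving and multiplicative by Lemma~\ref{ext}. They are positive, since $j_p(A)=j_{2p}(A^{1/2})^2$ for $A\ge0$. It follows that $|j_p(A)|=j_p(|A|)$.

For $0\le A\in\I^{1/p}$ we claim that
\begin{equation}\label{fc}
f(j_p(A))=\rho\big(u\mapsto f(e^{u/p}A)\big),\qquad f\in C_0[0,\infty).
\end{equation}
The family on the right lies in $\fB$, because $v\mapsto f(e^v)$ is uniformly continuous. Both sides are $*$-homomorphisms of $C_0[0,\infty)$. They agree on the generator $(1+t)^{-1}$, since $\rho$ preserves inverses. This proves \eqref{fc}.

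Let $A\in\I_+$. By \eqref{fc}, the operators $1+j_p(A^{1/p})$ and $1+j_1(A)^{1/p}$ have the same inverse, which completes (i). By \eqref{fc} and Lemma~\ref{Theta}(c),
$$\tau(f(j_1(A)))=\varphi(A)\int_0^\infty f(t)\frac{dt}{t^2},\qquad f\in C_c(0,\infty).$$
Letting $f$ increase to $\chi_{(1,\infty)}$, we obtain (ii).

Every positive normal functional on $\N_\varphi$ extends to a positive normal functional on $\R$. It is therefore a norm limit of functionals $\tau(\rho(x)\,\cdot)$ with $x\ge0$ polygonal. By Lemma~\ref{density}, $j_1(\I_+)$ is dense in $L_1(\N_\varphi)_+$.

For $A=V|A|\in\I$ we have $\tr(j_1(A)\pi(V^*))=\varphi(|A|)=\|j_1(A)\|_1$. By density,
\begin{equation}\label{norming}
\sup_{\|X\|\le1}|\tr(h\pi(X))|=\|h\|_1,\qquad h\in L_1(\N_\varphi).
\end{equation}
So no non-zero normal functional vanishes on $\pi(B(H))$, and this algebra is $\sigma$-weakly dense.

Let $1<p<\infty$, and let $k\in L_q(\N_\varphi)$, $1/p+1/q=1$, annihilate the range of $j_p$. Then $\tr(kj_1(A)^{1/p}\pi(X))=0$ for all $A\in\I_+$ and $X\in B(H)$. By \eqref{norming}, $k\supp j_1(A)=0$. These supports have supremum $1$, because $j_1$ has dense range. Hence $k=0$, and (iii) is proved.

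Finally, \eqref{norming} identifies the predual of $\N_\varphi$ with the norm closure of $\{\varphi(A\,\cdot):A\in\I\}$ in $B(H)^*$. Representations with the same normal functionals are quasi-equivalent, which gives uniqueness.
\end{proof}

Every inequality valid in Haagerup spaces is thus available for every positive trace. Here are three basic consequences.

\begin{corollary}\label{integration}
Let $L_p(\varphi)$, $1\le p<\infty$, be the Hausdorff completion of $\I^{1/p}$ with respect to $\varphi(|A|^p)^{1/p}$. Let $T\in\I_+$, $h=j_1(T)$ and $Q=\supp h$.
\begin{enumerate}
\item[(a)] $L_p(\varphi)=L_p(\N_\varphi)$ isometrically. For $1<p<\infty$ this space is uniformly convex, and its dual is $L_q(\varphi)$, $1/p+1/q=1$, under the pairing $\varphi(AB)$.
\item[(b)] If $\eta$ is a linear functional on $B(H)$ and $0\le\eta\le\varphi(T\,\cdot)$, then there are operators $0\le T_n\le T$ such that $\|\eta-\varphi(T_n\,\cdot)\|\to0$.
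\item[(c)] If $T$ is injective, then the modular group of $\tr(h\,\cdot)$ on $Q\N_\varphi Q$ is ${\rm Ad}\,\pi(T^{it})$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) This follows from Theorem~\ref{main}, (H1) and the Clarkson inequalities \cite[Section 5]{FK}.

(b) The vector $\xi=h^{1/2}\in L_2(\N_\varphi)$ satisfies $\varphi(TX)=\langle\pi(X)\xi,\xi\rangle$. So $\eta(X)=\langle\pi(X)c\xi,\xi\rangle$ for some $c$ in the commutant of $\pi(B(H))$ with $0\le c\le1$. By Theorem~\ref{main}(iii) and (H1), $c$ is right multiplication by some $y\in\N_\varphi$, $0\le y\le1$. Thus $\eta(X)=\tr(\xi y\xi\,\pi(X))$.

By Kaplansky's density theorem there are $Y_n\in B(H)$, $0\le Y_n\le1$, with $\|(\pi(Y_n)-y)\xi\|_2\to0$. The operators $T_n=T^{1/2}Y_nT^{1/2}$ then satisfy $j_1(T_n)\to\xi y\xi$ in $L_1(\N_\varphi)$.

(c) Put $\epsilon_t(u)=e^{itu}$. For $f\in C_c(0,\infty)$, formula \eqref{fc} gives $h^{it}f(h)=\rho(\epsilon_t)\pi(T^{it})f(h)$. Hence $h^{it}=\rho(\epsilon_t)\pi(T^{it})Q$. The unitary $\rho(\epsilon_t)$ is central in $\R$, so (H4) applies.
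\end{proof}

\section{The flow of weights is translation of the scale}

We keep the notation of Section~\ref{sH}. Let $C_{ub}\subset\fB$ be the algebra of scalar bounded uniformly continuous functions on $\mathbb R$.

\begin{theorem}\label{centre}
The centre of $\R$ is the weak closure of $\rho(C_{ub})$. Thus the flow of weights of $\N_\varphi$ is induced by translation on $C_{ub}$.
\end{theorem}

\begin{proof}
Clearly $\rho(C_{ub})\subset\Z(\R)$. We shall prove that
\begin{equation}\label{key}
|\tau(zb)|\le16e\,\|z\|\sup\{|\tau(\rho(f)b)|:f\in C_{ub},\ \|f\|\le1\}
\end{equation}
for $z\in\Z(\R)$ and self-adjoint $b\in L_1(\R,\tau)$. Then every normal functional vanishing on $\rho(C_{ub})$ vanishes on $\Z(\R)$, and the Hahn-Banach theorem gives the result.

By density, we may take $b=\rho(x)$ with $x$ as in \eqref{poly} and all $x_i$ self-adjoint. Let $P_i$ be the support of $x_i$ and $t_i=\Tr x_i$. Put $x_i'=t_iP_i/\Tr P_i$, with $x_i'=0$ if $x_i=0$. By \eqref{cob}, $x_i-x_i'=Y_i-U_iY_iU_i^*$, where $Y_i$ and $U_i$ act on $P_iH$ and $\|Y_i\|\le2\|x\|$. The functions $\lambda_i$ with $i$ even have zero pairwise products. Summing over even $i$, we get
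$$\sum\lambda_i(x_i-x_i')=\Big[\sum\lambda_i^{1/2}Y_iU_i^*,\ \sum\lambda_i^{1/2}U_i\Big],$$
a commutator of elements of $\fA$. The same holds for odd $i$. Since $z$ is central,
\begin{equation}\label{k1}
|\tau(zb)|=\Big|\tau\Big(z\rho\Big(\sum_i\lambda_ix_i'\Big)\Big)\Big|\le\|z\|\,\Theta\Big(\sum_i\lambda_i|t_i|\Big).
\end{equation}

The function $g=\Tr x=\sum\lambda_it_i$ is affine on each interval $J=[i/r,(i+1)/r]$. On one of the two outer quarters of $J$ it has constant sign and $|g|\ge\frac12\max\{|t_i|,|t_{i+1}|\}$. On that quarter let $f$ be the tent function of height one, taken with the sign of $g$. Let $f=0$ on the rest of $J$. Then $f\in C_{ub}$, $\|f\|\le1$, and
$$\int_J\sum_l\lambda_l(u)|t_l|\,e^{-u}du\le16e\int_Jf(u)g(u)e^{-u}du.$$
Sum over $J\subset[k,k+1]$ and apply $\vartheta$. This gives
$$\Theta\Big(\sum_i\lambda_i|t_i|\Big)\le16e\,\Theta(fg)=16e\,\tau(\rho(f)b).$$
Together with \eqref{k1}, this proves \eqref{key}.
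\end{proof}

\begin{corollary}\label{RN}
Let $C>0$. The formula $\varphi'(A)=\tr(zj_1(A))$ is a bijection between the traces $\varphi'$ with $0\le\varphi'\le C\varphi$ and the elements $z\in\Z(\N_\varphi)$ with $0\le z\le C$. For $z\ne0$ we have $\N_{\varphi'}\cong(\supp z)\N_\varphi$.

In particular, $\N_\varphi$ is a factor if and only if $\varphi$ spans an extreme ray of the cone of positive traces. If this factor is of type {\rm III}, it is of type {\rm III}$_0$.
\end{corollary}

\begin{proof}
Every such $z$ defines a trace with the stated bounds. Conversely, Theorem~\ref{main} applied to $\varphi'$ gives $|\varphi'(A)|\le\varphi'(|A|)\le C\|j_1(A)\|_1$. So $\varphi'=\tr(zj_1(\cdot))$ for a unique $z\in\N_\varphi$. The identity $\varphi'(XA)=\varphi'(AX)$ shows that $z$ commutes with $\pi(B(H))$. By Theorem~\ref{main}(iii), $z$ is central and $0\le z\le C$.

The closure of $zj_1(\I)$ is $(\supp z)L_1(\N_\varphi)$. This identifies $\N_{\varphi'}$, as in the proof of uniqueness. For the last assertion, note that the central unitaries $\rho(\epsilon_t)$ satisfy $\theta_s(\rho(\epsilon_t))=e^{-ist}\rho(\epsilon_t)$, and use (H3).
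\end{proof}

Suppose now that $\mathcal L_{1,\infty}\subset\I$ and that $\varphi$ is normalized. Then $g_0(u)=e^u\chi_{(0,\infty)}(u)$ belongs to $\G$, and we put
$$\nu_\varphi(f)=\Theta(fg_0),\qquad f\in C_{ub}.$$

\begin{theorem}\label{weak}
The functional $\nu_\varphi$ is a translation invariant state, and $j_1(\mathcal L_{1,\infty})$ is supported by a non-zero type {\rm III} summand of $\N_\varphi$.

If $\I=\mathcal L_{1,\infty}$, then $\N_\varphi$ is of type {\rm III}, and its flow of weights is translation on the weak closure of $C_{ub}$ in the GNS representation of $\nu_\varphi$. If in addition $\varphi$ is an extreme normalized positive trace, then $\N_\varphi$ is a factor of type {\rm III}$_0$.
\end{theorem}

\begin{proof}
Let $T={\rm diag}(1,\frac12,\dots)$. For a rank one projection $P$ we have $\varphi(P)\sum_{n\le N}n^{-1}\le\varphi(T)$ for all $N$. So $\varphi$ vanishes on finite rank operators, and $\Theta$ vanishes on functions in $\G$ with bounded support. By positivity,
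\begin{equation}\label{small}
\Theta(g)=0\quad\text{if }g\in\G\text{ and }g(u)=o(e^u)\text{ as }u\to\infty.
\end{equation}
Together with Lemma~\ref{Theta}(a), this shows that $\nu_\varphi$ is invariant.

Choose $0\le f_0\in C_c^1(0,\infty)$ with $\int f_0(t)t^{-2}dt=1$. Then $\nu(z)=\tau(zf_0(j_1(T)))$ is a normal state on $\Z(\R)$. Since
$$\Tr f_0(e^uT)=\sum_nf_0(e^u/n)=e^u+O(1),$$
we have $\nu\circ\rho=\nu_\varphi$ on $C_{ub}$ by \eqref{fc} and \eqref{small}. By Theorem~\ref{centre}, $\nu$ is $\theta$-invariant, so its support $z_0\ne0$ lies in $\Z(\N_\varphi)$. Translation on $L_\infty(\mathbb R)$ has no invariant normal state. By (H3), $z_0\N_\varphi$ therefore has no semifinite summand.

Let $0\le A\in\mathcal L_{1,\infty}$ and $0\le f\in C_c(0,\infty)$. Then $\Tr f(e^uA)\le Ce^u$ for some $C$. Hence $\tau(zf(j_1(A)))\le C\nu(z)$ for all positive $z\in\rho(C_{ub})$. By Theorem~\ref{centre}, the same holds for all positive $z\in\Z(\R)$. Taking $z=1-z_0$ and varying $f$, we get $j_1(A)=z_0j_1(A)$.

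If $\I=\mathcal L_{1,\infty}$, this forces $z_0=1$. So $\nu$ is faithful, and Theorem~\ref{centre} identifies the flow. The last assertion follows from Corollary~\ref{RN}, because every non-zero positive trace on $\mathcal L_{1,\infty}$ is a multiple of a normalized one.
\end{proof}

\begin{remark}
For a Dixmier trace $\varphi=\Tr_\omega$ we have
$$\nu_\varphi(f)=\omega\Big(\Big\{\frac1{\log(n+2)}\int_0^{\log(n+2)}f(u)\,du\Big\}_{n\ge0}\Big).$$
Indeed, for $f\ge0$ apply Lemma~\ref{shift} to scalar blocks $B_k$, $k\ge0$, of size $\lceil e^k\rceil$ and trace $\int_k^{k+1}f$. The blocks with $k\le\log n$ have total rank $O(n)$, and the others have norm $O(1/n)$. So the first $n$ singular values of $\bigoplus B_k$ have sum $\int_0^{\log n}f+O(1)$.
\end{remark}

\section{Dixmier and Connes-Dixmier traces differ by central densities}\label{sD}

The classes $\mathcal C$ and $\mathcal D$ were separated in \cite[Theorem 2.2]{SUZ} by a positive operator $T_0\in\mathcal M_{1,\infty}$ with
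$$\mu(T_0)=\sup_{k\ge0}2^{k-2^k}\chi_{[0,2^{2^k})}.$$
We first show that $T_0$ and $\mathcal L_{1,\infty}$ belong to summands of different types.

\begin{theorem}\label{types}
Let $\varphi$ be a Dixmier trace on $\mathcal M_{1,\infty}$. Then $\N_\varphi$ has a non-zero type {\rm III} summand supporting $j_1(\mathcal L_{1,\infty})$ and a non-zero type {\rm II}$_\infty$ summand supporting $j_1(T_0)$.
\end{theorem}

\begin{proof}
The first assertion is part of Theorem~\ref{weak}. The non-zero eigenvalues of $T_0$ are $t_k=2^{k-2^k}$, $k\ge1$. For $k\ge2$ their multiplicities are $d_k=2^{2^k}-2^{2^{k-1}}$. Since $t_kd_k\sim2^k$, we have $\liminf_ta(t,T_0)>0$. So $h=j_1(T_0)$ is non-zero. Let $Q=\supp h$.

For $f\in C_c(0,\infty)$ the function $\tilde f(u)=\sum_kf(e^ut_k)$ belongs to $C_{ub}$. Let $f_1\in C_c(0,\infty)$ equal $1$ on the support of $f$. Since $t_k/t_{k+1}\to\infty$, for large $u$ at most one of the numbers $e^ut_k$ lies in the support of $f_1$. For such $u$,
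$$f(e^uT_0)=\tilde f(u)f_1(e^uT_0).$$
By \eqref{fc} and \eqref{small}, $f(h)=\rho(\tilde f)f_1(h)$. Letting $f_1$ increase to $1$ gives $f(h)=\rho(\tilde f)Q$. So $h$ commutes with $Q\N_\varphi Q$, and $\tr(h\,\cdot)$ is a faithful normal finite trace on this algebra.

Fix $n$. All but finitely many $d_k$ are divisible by $2^n$. Hence $T_0$ commutes with a copy of $M_{2^n}(\mathbb C)$ whose unit $P$ is such that $T_0-PT_0$ has finite rank. Then $\pi(P)h=h$, and $X\mapsto\pi(X)Q$ embeds this copy unitally in $Q\N_\varphi Q$. As $n$ is arbitrary, $Q\N_\varphi Q$ is of type II$_1$.

The central support of $Q$ therefore defines a type II summand. This summand is properly infinite, because it contains a unital image of $B(H)$.
\end{proof}

It was shown in \cite{LSS} that $\sup_{\mathcal D}\varphi(A)\le c\sup_{\mathcal C}\varphi(A)$ for all $A\ge0$ and some constant $c$. The computation in \cite{SUZ} gives $c\ge e/2$. The next theorem compares individual traces and shows that the best constant is $e$.

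\begin{theorem}\label{CD}
For every Dixmier trace $\Tr_\omega$ on $\mathcal M_{1,\infty}$ there are a Connes-Dixmier trace $\varphi$ and $z\in\Z(\N_\varphi)$ such that $0\le z\le e$ and
$$\Tr_\omega(A)=\tr(zj_1(A)),\qquad A\in\mathcal M_{1,\infty}.$$
In particular, $\N_{\Tr_\omega}$ is a direct summand of $\N_\varphi$. The assertion fails if $e$ is replaced by a smaller constant.
\end{theorem}

\begin{proof}
For $A\ge0$ put $F(v)=\int_0^{e^v}\mu(s,A)\,ds$. As $v\to\infty$,
$$a(e^v,A)=\frac{F(v)}v+o(1),\qquad(Ma(\cdot,A))(e^v)=\frac1v\int_1^v\frac{F(w)}w\,dw+o(1).$$
Since $F$ increases, $\int_v^{ev}F(w)w^{-1}dw\ge F(v)$. Therefore
$$(Ma(\cdot,A))(t^e)\ge e^{-1}a(t,A)+o(1).$$
Define a generalized limit on $L_\infty(0,\infty)$ by $\gamma(x)=\omega(\{\int_n^{n+1}x(t^e)\,dt\}_{n\ge0})$. The corresponding Connes-Dixmier trace $\varphi$ satisfies $\Tr_\omega\le e\varphi$, and Corollary~\ref{RN} applies.

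For the last assertion put $v_j=j!\log2$ and take $A\ge0$ with
$$\mu(A)=\sum_{j\ge2}v_je^{-v_j}\chi_{[0,e^{v_j})},\qquad\text{so that}\qquad F(v)=\sum_{j\ge2}v_j\min\{1,e^{v-v_j}\}.$$
Then $F(v)=O(v)$ and $F(v_j)\ge v_j$. So $A\in\mathcal M_{1,\infty}$, and $\sup_{\mathcal D}\varphi(A)\ge1$ by \eqref{limsup}.

On the other hand, $\int_1^ve^ww^{-1}dw=O(e^v/v)$. Hence, for $v_j\le v<v_{j+1}$,
$$\frac1v\int_1^v\frac{F(w)}w\,dw=\sum_{i=2}^j\frac{v_i}v\log\frac v{v_i}+O\Big(\frac jv\Big).$$
The term with $i=j$ is at most $1/e$. The other terms have sum at most $\sum_{i<j}(i!/j!)^{1/2}=o(1)$. Thus $\sup_{\mathcal C}\varphi(A)\le1/e$.
\end{proof}

\section{Measurability passes to nonlinear expressions}\label{sM}

Measurability is a linear condition, and in general it says nothing about absolute values or powers. The next theorem shows that it does propagate from an algebra of integrands. No smallness of the commutators $[T,X]$ is assumed.

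\begin{theorem}\label{meas}
Let $T\in\I_+$ be injective. Let $\mathcal A\subset B(H)$ be a unital $C^*$-algebra on which $\sigma_t(X)=T^{it}XT^{-it}$ is a pointwise norm continuous group of automorphisms. Let $0<p<\infty$, and let $B$ be a finite sum of products
$$X_0T^{\alpha_1}X_1\cdots T^{\alpha_n}X_n,\qquad X_i\in\mathcal A,\quad\alpha_i>0,\quad\alpha_1+\dots+\alpha_n=1/p.$$
If two positive traces on $\I$ agree on $\mathcal AT$, then they agree on $\mathcal A|B|^p$.

In particular, if all $XT$, $X\in\mathcal A$, are Dixmier measurable, then so are all $X|B|^p$. The same holds for Connes-Dixmier measurability.
\end{theorem}

\begin{proof}
Let $\varphi$ be a positive trace, $h=j_1(T)$ and $Q=\supp h$. By Theorem~\ref{main},
\begin{equation}\label{value}
\varphi(X|B|^p)=\tr\Big(\pi(X)\Big|\sum\pi(X_0)h^{\alpha_1}\pi(X_1)\cdots h^{\alpha_n}\pi(X_n)\Big|^p\Big).
\end{equation}
This vanishes if $\varphi(T)=0$, so assume that $h\ne0$.

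If $Y\in\mathcal A$ is entire analytic for $\sigma$, then $YT=T\sigma_i(Y)$, as one sees in an eigenbasis of $T$. Hence $\pi(Y)h=h\pi(\sigma_i(Y))$ and $(1-Q)\pi(Y)Q=0$. Analytic elements form a dense $*$-subalgebra, so $\pi(\mathcal A)$ commutes with $Q$.

Let $\mathcal P$ be the weak closure of $\pi(\mathcal A)Q$. The functional $\phi=\tr(h\,\cdot)$ is faithful and normal on $\mathcal P$. Therefore the pair $(\mathcal P,\phi)$ and the map $\mathcal A\to\mathcal P$ are given by the GNS construction for the functional $Y\mapsto\varphi(YT)$ on $\mathcal A$.

By Corollary~\ref{integration}(c), the modular group of $\phi$ preserves $\mathcal P$. By (H4), the right-hand side of \eqref{value} can be computed in the Haagerup spaces of $\mathcal P$, with $h$ the density of $\phi|_{\mathcal P}$. So it depends only on the values of $\varphi$ on $\mathcal AT$.
\end{proof}

\end{document}
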